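# Sharp onset of chaos in the Deformed Poisson Ensemble

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Deformed Poisson Ensemble couples $N$ independent levels through a Gaussian chiral block of size $k\times(N-k)$ and strength $\lambda$. Its regimes were identified numerically by Das and Ghosh for $\lambda=1$ and $k=\lfloor (N/2)^\gamma\rfloor$. We prove a phase diagram for every $\lambda$ and every $k=o(N)$, governed by the single parameter $\kappa=k\min(1,\lambda^2N)$. The energy-averaged local statistics are those of the GOE if and only if $\kappa\to\infty$, and are Poisson if and only if $\kappa\to0$. In between, levels repel but have Poissonian long-range fluctuations. The GOE limit holds at every fixed energy, however slowly $\kappa$ diverges, and the eigenstates then have a Breit–Wigner profile on order $\kappa$ sites. We also treat the ergodic case $k=N/2$.

## 1. Introduction

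The levels of a generic integrable system are expected to be uncorrelated [1], while those of a chaotic system with time-reversal symmetry follow the Gaussian Orthogonal Ensemble (GOE) [2]. It is natural to ask how much coupling turns one behaviour into the other. The standard model is the Rosenzweig–Porter ensemble, in which every pair of levels is coupled. It has a non-ergodic extended phase [3], whose eigenstates [4, 5] and level statistics [6] are understood rigorously. Cipolloni, Erdős and Henheik [7] recently treated its eigenstates for an arbitrary unperturbed Hamiltonian. These theorems concern a full Wigner perturbation, and their errors are measured in powers of $N$.

Das and Ghosh [8] introduced the Deformed Poisson Ensemble (DPE), in which only an off-diagonal block is switched on. Their numerics show intermediate statistics and localized states at $\gamma=0$, level repulsion and non-ergodic states for $0<\gamma<1$, and ergodicity at $\gamma=1$. Related models with Wishart [9] and rank-one [10] perturbations have been studied in the physics literature. We know of no proof of the DPE regimes, and the scale $N^\gamma$ does not resolve where chaos begins.

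Here we prove these regimes, allow every coupling strength, and locate both thresholds with no loss of a power or a logarithm of $N$. For example, at $\lambda=1$ the choice $k=\lfloor\log\log N\rfloor$ gives GOE statistics, while no bounded $k$ does.

We identify the limit by the loop-equation criterion of Bourgade and Huang [11]. The route to this criterion through a two-resolvent bound and weak quantum unique ergodicity was used by Guionnet, Huang and Wang [12] for polynomials of Wigner matrices, following [11, 13]. They also announce a companion work on block Wigner matrices, and our case $k\propto N$ is close to that setting. The characteristic flow that we use is taken from [4, 7]. The new ingredient is a rescaling that balances two blocks of arbitrarily different sizes, together with estimates that depend only on the number of resonant sites and never on $N$. The converse statements build on the averaging methods of [14–17].

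Section 2 gives a criterion for chaos for a deterministic diagonal. Section 3 verifies it for the DPE, and section 4 derives the phase diagram. The criterion is proved in the appendix.

## 2. Hamiltonian Structures under Chiral Coupling

### 2.1 Block Structure

Consider

$$H=H_++\lambda H_{k-},\qquad H_+=\mathrm{diag}(d_1,\dots,d_N),\qquad H_{k-}=\begin{pmatrix}0&B\\B^\top&0\end{pmatrix},$$

where $\lambda>0$ and $B$ is a $k\times(N-k)$ matrix of independent standard normal variables. Block 1 consists of the first $N_1=k$ sites and block 2 of the other $N_2=N-k$. For $a\in\{1,2\}$, let $P_a$ be the projector on block $a$ and put $a'=3-a$. All parameters may depend on $N$.

Let $E_\alpha$ be the eigenvalues of $H$. Given an energy $E$ and a level density $\mathcal D$, put

$$\xi_N=\sum_\alpha\delta_{\mathcal D(E_\alpha-E)}.$$

Let $\Psi_L$ be the set of unit eigenvectors with $\mathcal D|E_\alpha-E|\le L$, and let $\mathrm{IPR}_q(\psi)=\sum_i|\psi_i|^{2q}$. Point processes converge in distribution for the vague topology. $\mathrm{Sine}_1$ denotes the GOE bulk process with unit intensity.

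### 2.2 Resonant Sites

The coupling broadens the levels of block $a$ to a width $\Gamma_a$. The number of sites of each block that resonate with $E$ is of the order of the parameter $K$ below. Put $m_a(w)=\sum_{i\in\text{block }a}(d_i-w)^{-1}$.

**Theorem 1.** *Let $H_+$ be deterministic. Suppose there are $w_1,w_2$ with $\Gamma_a=\operatorname{Im}w_a>0$ such that*

$$K=\frac{\Gamma_1\Gamma_2}{\lambda^2}\to\infty,\qquad w_a-E-\lambda^2m_{a'}(w_{a'})=o(\Gamma_a),\qquad \liminf\,\bigl|1-\lambda^4m_1'(w_1)m_2'(w_2)\bigr|>0. \tag{1}$$

*Define*

$$\mathcal D=\frac K\pi\Bigl(\frac1{\Gamma_1}+\frac1{\Gamma_2}\Bigr),\qquad p_i=\frac1{\pi\mathcal D}\operatorname{Im}\frac1{d_i-w_a}\quad(i\in\text{block }a).$$

*Then, for every fixed $L$:*

*(i) $\xi_N\to\mathrm{Sine}_1$.*

*(ii) For deterministic diagonal $X$ with $\|X\|\le1$, $\max_{\psi\in\Psi_L}|\sum_iX_{ii}(\psi_i^2-p_i)|\to0$ in probability.*

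*(iii) For $q>1$ and $\varepsilon>0$, $\max_{\psi\in\Psi_L}\mathrm{IPR}_q(\psi)\le K^{1-q+\varepsilon}$ with probability tending to one.*

No relation between $K$ and $N$ is assumed.

## 3. Deformed Poisson Ensemble

In the DPE the $d_i$ are independent standard normal variables, independent of $B$. Let $\rho$ be their density, take $k\le N/2$, and put

$$\kappa=k\min(1,\lambda^2N).$$

It suffices to verify (1) in probability. Every subsequence then has a further subsequence along which (1) holds almost surely, and Theorem 1 applies conditionally on $H_+$.

**Central band.** Fix $E$. Assume that $\kappa\to\infty$, and that either $\limsup k/N<1/2$ or $\lambda^2N$ is bounded. The function $\mathfrak m(w)=\int\rho(x)(x-w)^{-1}dx$ is bounded and continuously differentiable on the closed upper half-plane. It has positive imaginary part there, and $w\mathfrak m(w)\to-1$ at infinity. Brouwer's theorem therefore gives a solution of

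$$w_1=E+\lambda^2N_2\,\mathfrak m(w_2),\qquad w_2=E+\lambda^2N_1\,\mathfrak m(w_1) \tag{2}$$

with $\Gamma_1,\Gamma_2>0$. For this solution,

$$K=N_a\Gamma_a\operatorname{Im}\mathfrak m(w_a),\qquad \pi\mathcal D=N_1\operatorname{Im}\mathfrak m(w_1)+N_2\operatorname{Im}\mathfrak m(w_2). \tag{3}$$

The Cauchy–Schwarz inequality gives $|\mathfrak m(w_a)|^2\le\operatorname{Im}\mathfrak m(w_a)/\Gamma_a$. Using it for both values of $a$ in (2), we obtain

$$|(w_2-E)\,\mathfrak m(w_2)|^2\le N_1/N_2. \tag{4}$$

Hence $w_2$ is bounded; for bounded $\lambda^2N$ this is immediate from (2). It follows that $\Gamma_1\asymp|w_1-E|\asymp\lambda^2N$, so $\operatorname{Im}\mathfrak m(w_1)\asymp\min(1,1/\Gamma_1)$. By (3),

$$K\asymp\kappa,\qquad\mathcal D\asymp N.$$

If $k=o(N)$, then (4) gives $w_2\to E$, and so $\mathcal D\sim N\rho(E)$.

The variable $\lambda^2m_a(w_a)$ has mean $w_{a'}-E$. Its variance is at most $\lambda^4N_a\operatorname{Im}\mathfrak m(w_a)/\Gamma_a=\Gamma_{a'}^2/K$. This proves the second condition in (1).

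For the third, write $\lambda^4m_1'm_2'$ as the product of the two factors $\Gamma_a^2m_a'(w_a)/K$. Each has variance at most $1/K$ and mean $\Gamma_a\mathfrak m'(w_a)/\operatorname{Im}\mathfrak m(w_a)$. As a function of $w_a$, this mean is continuous on the closed half-plane and has modulus strictly below one. Since $w_2$ is bounded, the product of the means is bounded away from $1$. Thus (1) holds.

**Outer bands.** Let $k/N\to\phi\in(0,\frac12]$ and $\sigma=\lambda\sqrt N\to\infty$. Take $E=\sigma x$, with $x$ fixed and

$$\sqrt{1-\phi}-\sqrt\phi<|x|<\sqrt{1-\phi}+\sqrt\phi. \tag{5}$$

Then $\omega^2-\bigl(x-\frac{1-2\phi}{x}\bigr)\omega+\phi=0$ has a root $\omega_1$ in the upper half-plane. With $\omega_2=\omega_1+(1-2\phi)/x$, we have

$$\omega_1=x-\frac{1-\phi}{\omega_2},\qquad\omega_2=x-\frac\phi{\omega_1},\qquad|\omega_1|^2=\phi,\qquad|\omega_2|^2=1-\phi.$$

Put $w_a=\sigma\omega_a$. By bounded convergence, $\sigma m_a(w_a)/N_a\to-1/\omega_a$ and $\sigma^2m_a'(w_a)/N_a\to1/\omega_a^2$ in probability. The first two conditions in (1) follow, with $K\asymp N$.

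Moreover $\lambda^4m_1'm_2'\to\phi(1-\phi)/(\omega_1\omega_2)^2$. This differs from $1$ because $\omega_1\omega_2=x\omega_1-\phi$ is not real. Thus (1) holds, and

$$\mathcal D=\frac N{\pi\sigma}\sqrt{4\phi-\Bigl(x-\frac{1-2\phi}x\Bigr)^2},\qquad\sum_a\sum_{i\in\text{block }a}\Bigl|p_i-\frac1{2N_a}\Bigr|\to0\ \text{ in probability}. \tag{6}$$

## 4. Spectral Properties

Until the last paragraph of this section, let $k=o(N)$ and $\mathcal D=N\rho(E)$. We call the energy *averaged* if $E$ is uniform on a fixed compact interval and independent of $H$. Put $\varphi_\zeta(x)=\operatorname{Im}(x-\zeta)^{-1}$ and $\xi(f)=\int f\,d\xi$.

**Theorem 2.**

*(a) If $\kappa\to\infty$, then $\xi_N\to\mathrm{Sine}_1$ for every fixed $E\in\mathbb R$.*

*(b) If $\kappa\to0$ and the energy is averaged, then $\xi_N$ converges to the Poisson process of unit intensity.*

*(c) If $\kappa\asymp1$ and the energy is averaged, then $\xi_N$ is tight. Every limit $\xi$ satisfies*

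$$\mathbb P\bigl(\xi((-t,t))\ge2\bigr)=o(t^2)\quad(t\to0),\qquad\sqrt{2L/\pi}\,\bigl(\xi(\varphi_{\mathrm iL})-\pi\bigr)\Rightarrow\mathcal N(0,1)\quad(L\to\infty). \tag{7}$$

*In particular, at averaged energy, $\xi_N\to\mathrm{Sine}_1$ if and only if $\kappa\to\infty$, and $\xi_N$ converges to the Poisson process if and only if $\kappa\to0$.*

Part (a) follows from section 3 and Theorem 1. The first property in (7) fails for the Poisson process, where the probability is asymptotic to $2t^2$. The second holds for the Poisson process but fails for $\mathrm{Sine}_1$. Indeed, the GOE form factor is $O(|p|)$ at frequency $p$ [18], so there $\operatorname{Var}\xi(\varphi_{\mathrm iL})=O(L^{-2})$. The last assertion therefore follows from (a)–(c) by passing to subsequences.

In the next three paragraphs we prove (b) and (c), so $\kappa$ is bounded and the energy is averaged.

**Self-energies:** Let $G(z)=(H-z)^{-1}$, and let $G^S$ be the resolvent with the sites of a set $S$ deleted, where $|S|\le3$. For $i,j\in S$, put $\Sigma^S_{ij}=\lambda^2b_i^\top G^Sb_j$. Here $b_j$ is column $j$ of $H_{k-}$, restricted to the remaining sites. Schur's formula gives

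$$G_{jj}=(d_j-z-\Sigma_j)^{-1},\qquad\Sigma_j=\Sigma_{jj}^{\{j\}}.$$

Integrating over $d_j$ gives Wegner's bound $\mathbb E\operatorname{Im}G_{jj}\le C$ [14]. Hence $\xi_N$ has bounded intensity and is tight. The same bound holds after deleting sites.

For $z=E+\zeta/\mathcal D$ with fixed $\operatorname{Im}\zeta>0$, and for all $x>0$, we claim that

$$\mathbb E\min\Bigl(1,\frac{|\Sigma^S_{jj}(z)|}x\Bigr)\le\begin{cases}C(\lambda^2N/x)^{2/3}&\text{always},\\ C(\kappa/(Nx))^{2/3}+o(1)&\text{if }S\subset\text{block }2.\end{cases} \tag{8}$$

The constant depends on $\zeta$ only through $|\zeta|/\operatorname{Im}\zeta$.

Since $\Sigma=\Sigma_{jj}^S$ preserves the upper half-plane, $\operatorname{Re}(-\mathrm i\Sigma)^{2/3}$ is a positive harmonic function lying between $\frac12|\Sigma|^{2/3}$ and $|\Sigma|^{2/3}$. Harnack's inequality and Poisson's formula then bound the average of $|\Sigma(z)|^{2/3}$ over $E$ by $C|\Sigma(\mathrm i)|^{2/3}$. As $\|G^S(\mathrm i)\|\le1$, the first line of (8) follows.

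For $S$ in block 2, the average of $|\Sigma(\mathrm i)|$ over $b_j$ is at most $\lambda^2k\|P_1G^S(\mathrm i)P_1\|$. If $\lambda^2N\le1$, this is at most $\kappa/N$.

Otherwise $k=\kappa$ is bounded. By Schur's formula, minus the imaginary part of the inverse of the $k\times k$ matrix $P_1G^S(\mathrm i)P_1$ is at least $\lambda^2\sum_{l>k,\,l\notin S}b_lb_l^\top/(1+d_l^2)$. By the law of large numbers, this exceeds $c\lambda^2N$ with probability $1-o(1)$. On that event the average is at most $C\kappa/N$, which proves (8).

**Long-range fluctuations:** Let $\xi_N^0$ be the process built from the $d_i$, which converges to the Poisson process. We have $\xi_N(\varphi_\zeta)=\mathcal D^{-1}\sum_j\operatorname{Im}G_{jj}(z)$, and block 1 contributes $O(k/N)$ in expectation. For $\operatorname{Im}\Sigma\ge0$,

$$\int|\varphi_{z+\Sigma}-\varphi_z|\,dx\le C\min(1,|\Sigma|/\operatorname{Im}z).$$

Integrating each term over $d_j$ and using (8) gives

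$$\mathbb E\,|\xi_N(\varphi_\zeta)-\xi_N^0(\varphi_\zeta)|\le C(\kappa/\operatorname{Im}\zeta)^{2/3}+o(1).$$

The functions $\varphi_\zeta$ span a dense subspace of $L^1$, and both processes have bounded intensity. This proves (b).

For bounded $\kappa$, take a joint limit $(\xi,\xi^0)$. The intensity bound controls the tails of $\varphi_{\mathrm iL}$, so $\mathbb E|\xi(\varphi_{\mathrm iL})-\xi^0(\varphi_{\mathrm iL})|\le CL^{-2/3}$. The Poisson variable $\xi^0(\varphi_{\mathrm iL})$ is asymptotically normal, with mean $\pi$ and variance $\pi/(2L)$. The second property in (7) follows.

**Level repulsion:** Let $\kappa\asymp1$ and $z=E+\mathrm it/\mathcal D$ with $t\le1$. Two levels within $t/\mathcal D$ of $E$ give two eigenvalues of $\operatorname{Im}G$ of size at least $\mathcal D/(2t)$. As in Minami's argument [15],

$$\mathbb P(\xi_N([-t,t])\ge2)\le\frac{Ct^2}{N^2}\sum_{i<j}\mathbb E\det(\operatorname{Im}G)_{\{i,j\}}.$$

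The $\{i,j\}$ block of $G$ is $(\mathrm{diag}(d_i,d_j)-\mathcal A)^{-1}$. Here $\mathcal A$ is complex symmetric, does not depend on $d_i,d_j$, and has $\operatorname{Im}\mathcal A>0$. The determinant equals $\det\operatorname{Im}\mathcal A\,/\,|\det(\mathrm{diag}(d_i,d_j)-\mathcal A)|^2$. Integrating successively over $d_i$ and $d_j$ with Lebesgue measure gives the known value [15, 16]

$$\pi^2\left(\frac{\operatorname{Im}\mathcal A_{ii}\operatorname{Im}\mathcal A_{jj}-(\operatorname{Im}\mathcal A_{ij})^2}{\operatorname{Im}\mathcal A_{ii}\operatorname{Im}\mathcal A_{jj}+(\operatorname{Re}\mathcal A_{ij})^2}\right)^{1/2}\le\pi^2\min\left(1,\frac{(\operatorname{Im}\mathcal A_{ii}\operatorname{Im}\mathcal A_{jj})^{1/2}}{|\mathcal A_{ij}|}\right).$$

Pairs that meet block 1 form a vanishing fraction of the sum. All other pairs $S=\{i,j\}$ have the same law, with $\mathcal A=z+\Sigma^S(z)$. It suffices to show that, as $N\to\infty$ and then $t\to0$, $N\operatorname{Im}\mathcal A_{jj}\to0$ in probability while $1/(N|\mathcal A_{ij}|)$ remains tight.

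With probability $1-O(\sqrt t)$, the matrix with $S$ deleted has no level within $\sqrt t/\mathcal D$ of $E$. On that event,

$$\operatorname{Im}\Sigma^S_{jj}(z)\le2\sqrt t\,\operatorname{Im}\Sigma^S_{jj}(E+\mathrm i\sqrt t/\mathcal D),$$

and (8) gives the first claim.

For the second, with probability at least $1-e^{-cR}$ some site $l\le k$ has $|d_l-E|\le R/k$. The self-energy $\Sigma_{ll}^{S\cup\{l\}}$ does not depend on $d_l$. By (8), the expected number of such sites with $|\Sigma_{ll}^{S\cup\{l\}}|>R^3\lambda^2N$ is at most $C/R$. Also $\lambda^2Nk\ge\kappa\ge c$. With probability $1-O(1/R)$, some $l\le k$ therefore satisfies

$$|G^S_{ll}|^{-1}\le R/k+t/\mathcal D+R^3\lambda^2N\le CR^3\lambda^2N.$$

Thus $N\lambda^2\|P_1G^SP_1\|\ge cR^{-3}$. Finally, $\mathcal A_{ij}=\lambda^2b_i^\top G^Sb_j$, and independent standard Gaussian vectors satisfy $\mathbb P(|b^\top Ab'|\le u\|A\|)\le C\sqrt u$. This proves the second claim and completes Theorem 2. ∎

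**Localization properties:** The same parameter gives the size of the eigenstates.

**Theorem 3.** *Fix $L$.*

*(a) Suppose that $\kappa\to\infty$ and $E$ is fixed, or that $\kappa$ is bounded and the energy is averaged. For every $\varepsilon>0$ there is $R$ such that, for large $N$, with probability at least $1-\varepsilon$, one set of at most $R\max(1,\kappa)$ sites carries weight at least $1-\varepsilon$ of every $\psi\in\Psi_L$.*

*(b) If $\kappa\to\infty$ and $E$ is fixed, the profile in Theorem 1(ii) holds, with $w_a$ given by (2). Moreover, in probability and uniformly on $\Psi_L$,*

$$\mathrm{IPR}_q(\psi)=\kappa^{1-q+o(1)}\quad(q>1),\qquad-\sum_i\psi_i^2\log\psi_i^2=\log\kappa+o(\log N).$$

*Proof.* Let $\kappa\to\infty$, and let $S$ consist of the sites with $|d_i-\operatorname{Re}w_a|\le R\Gamma_a$. Since $\rho$ is bounded and $\mathcal D\asymp N$, we have $\mathbb E\sum_{i\notin S}p_i\le C/R$. Also

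$$|S|\le(1+R^2)\sum_a\Gamma_a\operatorname{Im}m_a(w_a)=(2+o(1))(1+R^2)K.$$

Theorem 1(ii), applied to the indicator of $S$, gives (a).

By Hölder's inequality, (a) bounds $\mathrm{IPR}_q$ from below, and Theorem 1(iii) bounds it from above. The entropy is at least $-\log\mathrm{IPR}_2$. By (a), it is at most $\log(R\kappa)+\varepsilon\log N+\log2$. This proves (b).

For bounded $\kappa$, let $S=\{j:|d_j-E|\le R/N\}$, whose expected size is $O(R)$. The total weight of $\Psi_L$ outside $S$ is at most $(2L/\mathcal D)\sum_{j\notin S}\operatorname{Im}G_{jj}(E+\mathrm iL/\mathcal D)$. Integrating the $j$th term over $d_j$ gives at most $C\min\{1,N(L/\mathcal D+|\Sigma_j|)/R\}$. By (8), the expected total weight is at most $C_LR^{-2/3}+o(1)$, which gives (a). ∎

For $\lambda=1$ and $k=\lfloor(N/2)^\gamma\rfloor$ with $0<\gamma<1$, all fractal dimensions of order $q\ge1$ therefore equal $\gamma$.

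**Ergodic properties:** Section 3 and Theorem 1 also give the following result.

**Theorem 4.** *Let $k/N\to\phi\in(0,\frac12]$.*

*(a) Suppose that $\lambda N\to\infty$, and that $\phi<\frac12$ or $\lambda^2N$ is bounded. Then $\xi_N\to\mathrm{Sine}_1$ at every fixed $E$, with $\mathcal D$ given by (3).*

*(b) Suppose that $\lambda^2N\to\infty$ and $E=\lambda\sqrt N\,x$, with $x$ as in (5). Then $\xi_N\to\mathrm{Sine}_1$, with $\mathcal D$ given by (6). The states in $\Psi_L$ have $\mathrm{IPR}_q=N^{1-q+o(1)}$ for $q>1$, and satisfy Theorem 1(ii) with $p_i=1/(2N_a)$.*

For $k=\lfloor N/2\rfloor$ and $\lambda=1$, part (b) covers $0<|x|<\sqrt2$ and gives equidistribution over all sites.

## 5. Conclusions

For $k=o(N)$, the DPE has three regimes, set by $\kappa=k\min(1,\lambda^2N)$:

- $\kappa\to0$: the statistics are Poisson and the states are localized.
- $\kappa\asymp1$: the levels repel, the long-range fluctuations are Poissonian, and the states are localized. This includes $\gamma=0$.
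- $\kappa\to\infty$: the statistics are GOE and the states occupy order $\kappa$ sites, a vanishing fraction of the whole. This includes $0<\gamma<1$.

Thus local chaos needs only a diverging number of resonant sites, which happens long before the entropy maximum at $k=N/2$.

The first two regimes are proved at averaged energy, and we have not identified the limiting process for $\kappa\asymp1$. The chiral point $x=0$ at $k=N/2$, the spectral edges and the survival probability studied in [8] are not treated.

## Appendix. Supporting Results

We prove Theorem 1. The external input is the following case of [11, Theorem 1.9].

**Theorem A1 (Bourgade–Huang).** *Let $s(\zeta)=b_N+\sum_\alpha(x_\alpha-\zeta)^{-1}$, where $b_N$ is a real constant and the $x_\alpha$ are finitely many random real points. Suppose that for every $p\ge0$, uniformly for $\zeta,\zeta_1,\dots,\zeta_p$ in compact subsets of $\mathbb C\setminus\mathbb R$,*

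$$\mathbb E\Bigl[(s'(\zeta)+s(\zeta)^2+1)F+2\sum_{l=1}^pF_l\,\partial_{\zeta_l}\frac{s(\zeta)-s(\zeta_l)}{\zeta-\zeta_l}\Bigr]\to0, \tag{9}$$

*where $F=\prod_js(\zeta_j)$ and $F_l=\prod_{j\ne l}s(\zeta_j)$. Then $\sum_\alpha\delta_{x_\alpha/\pi}\to\mathrm{Sine}_1$.*

### A.1 Balancing the Blocks

Put $\eta=K^{-2/3}$ and $T=1-\eta$. We first move $w_a$ by $o(\Gamma_a)$ so that, exactly,

$$w_a=E+\lambda^2m_{a'}(w_{a'})+\mathrm i\eta\operatorname{Im}w_a. \tag{10}$$

To do so, let $f_a(u)=\lambda^2m_a(w_a+\Gamma_au)/\Gamma_{a'}$. By (1), $\operatorname{Im}f_a(0)=1+o(1)$, so the first two derivatives of $f_a$ are bounded for $|u|\le\frac12$. We must solve

$$(w_a-E)/\Gamma_a+u_a-f_{a'}(u_{a'})-\mathrm i\eta(1+\operatorname{Im}u_a)=0,\qquad a=1,2.$$

At $u=0$ the left side is $o(1)$. Its real differential there has a bounded inverse, because $f_1'(0)f_2'(0)=\lambda^4m_1'm_2'$. The inverse function theorem gives a solution $u=o(1)$.

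We use the new $w_a$ and redefine $K=T\Gamma_1\Gamma_2/\lambda^2$. This changes $K$, $\mathcal D$ and $p_i$ by factors $1+o(1)$, and still $\eta\asymp K^{-2/3}$. Define

$$\langle A\rangle=K^{-1}\operatorname{Tr}A,\qquad\mathcal S[A]=\sum_a\langle P_{a'}A\rangle P_a,\qquad\mathcal T[A]=K^{-1}\sum_aP_aA^\top P_{a'}.$$

Let $h$ be diagonal with entries $(d_i-\operatorname{Re}w_a)/\Gamma_a$. Put $M=(h-\mathrm i)^{-1}$, $\mathcal I=\operatorname{Im}M=MM^*$ and $q_a=\langle P_aM^2\rangle$. Equations (1) and (10) give

$$\langle P_a\mathcal I\rangle=1,\qquad|q_a|\le1,\qquad|1-q_1q_2|\ge c. \tag{11}$$

Let $V_t$ be a symmetric Brownian motion in the off-diagonal blocks, with entry variance $t/K$. Put

$$H_t=h+t\operatorname{Re}\mathcal S[M]+V_t,\qquad\eta_t=1-t.$$

With $W=\sum_a\Gamma_a^{1/2}P_a$, the real part of (10) shows that we may identify

$$H_T=W^{-1}(H-E)W^{-1}. \tag{12}$$

From now on $Y,Y'$ are deterministic diagonal matrices of bounded norm, and $\|\cdot\|_F$ is the Frobenius norm. We write $Z\prec x$ if $\|Z\|_{L^p}\le C_{p,\varepsilon}K^\varepsilon x$ for all $p,\varepsilon$. All constants are independent of $N$, $k$ and $h$, given (11).

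### A.2 Resolvent Estimates

Let $U$ be complex diagonal with $\|U\|\le\frac12$, and put

$$M^U=(h-\mathrm i-U)^{-1},\qquad Z_t=\mathrm i+U-t\mathcal S[M^U],\qquad G_t=(h+V_t-Z_t)^{-1}.$$

Since $|M^U_{ii}|\le2|M_{ii}|$, (11) gives $|\langle P_aY(M^U-M)\rangle|\le2\|Y\|\|U\|$.

**Theorem A2.** *Fix $\varepsilon>0$. Suppose that $\|U\|\le1/\log K$, $t_1\in[0,1]$ and $\operatorname{Im}Z_{t_1}\ge y$, where $K^{-1+\varepsilon}\le y\le1$. Then*

$$\langle Y(G_{t_1}-M^U)\rangle\prec1/(Ky).$$

*Proof.* For $t\le t_1$ we have $\operatorname{Im}Z_t\ge y_t:=y+(1-2\|U\|)(t_1-t)$. Hence $\|G_t\|\le1/y_t$, and both $G_tG_t^*$ and $G_t^*G_t$ are at most $\operatorname{Im}G_t/y_t$. We have $G_0=M^U$, and Itô's formula gives

$$dG=-G\,dV\,G+G\mathcal EG\,dt,\qquad\mathcal E=\mathcal S[G-M^U]+\mathcal T[G]. \tag{13}$$

Put $\delta(t)=\max_a|\langle P_a(G_t-M^U)\rangle|$. Let $\tau$ be the first time at which $\delta=1/\log K$, or $t_1$ if there is no earlier such time. Before $\tau$,

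$$\operatorname{Im}\langle P_aG\rangle\le1+3/\log K,\qquad\|G\|_F^2\le3K/y_t.$$

Consider the three contributions to $d\langle YG\rangle$.

- Since $G$ is symmetric, $\sum_a|\langle GP_aGY\rangle|\le\langle|Y|GG^*\rangle$. The $\mathcal S$ term is therefore at most $C\delta/y_t$. For $Y=P_a$ it is at most $(1+3/\log K)\delta/y_t$.
- The $\mathcal T$ term is at most $K^{-2}\|G\|_F\|GYG\|_F\le C/(Ky_t^2)$.
- The martingale has quadratic variation rate at most $CK^{-3}\|GYG\|_F^2\le C/(K^2y_t^3)$.

Apply the Burkholder–Davis–Gundy inequality on each of the $O(\log K)$ dyadic ranges of $y_t$. For each of the matrices $P_1,P_2,Y$, the last two contributions then integrate to at most $\Lambda/(Ky_t)$ for all $t\le\tau$, where $\Lambda\prec1$. Thus

$$\delta(t)\le\frac\Lambda{Ky_t}+\int_0^t\frac{1+3/\log K}{y_r}\,\delta(r)\,dr.$$

Since $y_r/y_t\le2K$, the Gronwall factor between times $r$ and $t$ is at most $Cy_r/y_t$. Therefore

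$$\delta(t)\le\frac{C\Lambda\log K}{Ky_t}\qquad(t\le\tau). \tag{14}$$

It follows that $\mathbb P(\tau<t_1)$ decays faster than every power of $K$. On the event $\tau=t_1$, inserting (14) in the equation for $\langle YG\rangle$ gives the required bound.

To discard the exceptional event, we need moment bounds that are polynomial in $K$. As a function of the standardized Gaussian entries, $\|G_{t_1}\|_F$ is $K^2$-Lipschitz, and its median is at most $2K$. Its $L^p$ norms are thus $O(K^2)$. The gradient of $\langle YG_{t_1}\rangle$ is at most $C\|G_{t_1}\|_F$. Moreover, $\langle Y(G_{t_1}-M^U)\rangle$ is at most $1$ in modulus with probability above $\frac12$. The Gaussian $L^p$ Poincaré inequality now bounds its $L^p$ norms by $C_pK^2$. ∎

To use this theorem, write

$$G_t=(H_t-\mathrm i\eta_t-\Phi_t(U))^{-1},\qquad\Phi_t(U)=U-t\mathcal S[M^U-M].$$

The differential of $\Phi_t$ at zero is $X\mapsto X-t\mathcal S[MXM]$. Inverting it amounts to solving a $2\times2$ system with bounded coefficients and determinant $1-t^2q_1q_2$. By (11), this has modulus at least $|1-q_1q_2|/2\ge c/2$. Hence $\Phi_t$ has a holomorphic inverse on a fixed operator-norm ball of diagonal matrices, and $\|\Phi_t^{-1}(X)\|\le C\|X\|$.

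Take $U=\Phi_t^{-1}(vY')$ with $|v|=c\eta_t/\log K$, and apply Cauchy's formula in $v$. For $t\le T$, Theorem A2 gives the following bounds on $G_t=(H_t-\mathrm i\eta_t)^{-1}$, the first being the case $U=0$:

$$\langle Y(G_t-M)\rangle\prec\frac1{K\eta_t},\qquad\langle YG_tY'G_t\rangle\prec1+\frac1{K\eta_t^2}. \tag{15}$$

From now on, $G(z)=(H_T-z)^{-1}$. Taking $U=\Phi_T^{-1}(z-\mathrm i\eta)$ gives

$$\langle Y(G(z)-M)\rangle\prec1\qquad\text{for }|z|\le K^{-1/2},\ \operatorname{Im}z\ge K^{-1+\varepsilon}. \tag{16}$$

Let $\mu_\alpha$ be the eigenvalues of $H_T$, and let $Y_{\alpha\beta}$ be the matrix elements of $Y$ in its eigenbasis. Put $\chi_\alpha=\eta^2/(\mu_\alpha^2+\eta^2)$. Call $Y$ *centred* if it is real and $\langle Y\mathcal I\rangle=0$.

**Theorem A3.** *For centred $Y$, the variable $\theta_Y^2=\sum_{\alpha,\beta}\chi_\alpha\chi_\beta Y_{\alpha\beta}^2$ satisfies $\mathbb E\theta_Y^2\le C_\varepsilon K^{-1/3+\varepsilon}$.*

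*Proof.* Take $U=0$ and put

$$J_t=\langle\operatorname{Im}G_t\,Y\operatorname{Im}G_t\,Y\rangle=\tfrac12\langle G_tYG_t^*Y\rangle-\tfrac12\operatorname{Re}\langle G_tYG_tY\rangle.$$

Then $J_0\le C$ and $\theta_Y^2=K\eta^2J_T$. For $A_1,A_2\in\{G_t,G_t^*\}$, Ward's identity gives $\|A_1YA_2\|_F^2=KJ_t/\eta_t^2$. By (13), the drift of $\langle A_1YA_2Y\rangle$ has three kinds of terms.

First, there are two terms such as $\langle A_1\mathcal EA_1YA_2Y\rangle$, with $\mathcal E$ conjugated where necessary. Each is at most $CK^{-1}\|\mathcal E\|\|G_t\|_F\|A_2YA_1\|_F$. By (15), $\|\mathcal E\|\prec1/(K\eta_t)$ and $\|G_t\|_F^2\prec K/\eta_t$. The expectation is therefore at most $CK^{\varepsilon-1}\eta_t^{-5/2}(\mathbb EJ_t)^{1/2}$.

Second, the covariation contributes $\langle\mathcal T[A_1YA_2]A_2YA_1\rangle$, whose modulus is at most $J_t/(K\eta_t^2)$.

Third, the covariation contributes $2\langle P_1A_1YA_2\rangle\langle P_2A_1YA_2\rangle$. For $A_1=A_2$, (15) bounds this by $\prec1+(K\eta_t^2)^{-2}$. For $A_2=A_1^*$, the two factors are real and their sum is $\operatorname{Im}\langle YG_t\rangle/\eta_t$. Because $Y$ is centred, this sum is $\prec1/(K\eta_t^2)$. The product of two real numbers is at most a quarter of their squared sum. This upper bound suffices, since the term enters $J_t$ with a positive sign.

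Integrating in time, $J^*=\sup_{t\le T}\mathbb EJ_t$ satisfies

$$J^*\le CK^\varepsilon\Bigl(1+\frac1{K^2\eta^3}+\frac{\sqrt{J^*}}{K\eta^{3/2}}\Bigr)+\frac{CJ^*}{K\eta}.$$

Since $\eta\asymp K^{-2/3}$, we get $J^*\le CK^{2\varepsilon}$. ∎

In particular, the spectral projector $\Pi$ of $H_T$ on $[-\eta,\eta]$ satisfies $\|\Pi Y\Pi\|\le2\theta_Y$.

### A.3 Loop Equations

**Theorem A4.** *The process $\sum_\alpha\delta_{2K\mu_\alpha/\pi}$ converges to $\mathrm{Sine}_1$.*

*Proof.* Let $z=\zeta/(2K)$, with $\zeta$ in a compact subset of $\mathbb C\setminus\mathbb R$. Put

$$s(\zeta)=\tfrac12\langle G(z)-\operatorname{Re}M\rangle.$$

This has the form required in Theorem A1, with $x_\alpha=2K\mu_\alpha$. We first note that

$$\|G(z)\|_F\prec K,\qquad\langle Y(G(z)-M)\rangle\prec1. \tag{17}$$

For $\operatorname{Im}z>0$, put $z'=z+\mathrm iK^{\varepsilon-1}$. By (16), $\|G(z')\|_F\prec K$. The spectral theorem gives $\|G(z)\|_F\le CK^\varepsilon\|G(z')\|_F$, and the resolvent identity gives $\langle Y(G(z)-G(z'))\rangle\prec K^{2\varepsilon}$. Since $\varepsilon$ is arbitrary, (17) follows. Conjugation gives the lower half-plane.

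Write $Z\simeq Z'$ if $|Z-Z'|\le\Theta\Lambda$, where $\|\Theta\|_{L^2}\le CK^{-1/13}$ and $\Lambda\prec1$. This relation survives multiplication by variables that are $\prec1$, and it implies $\mathbb E|Z-Z'|\to0$. We claim that

$$\langle Y(G(z)-M)\rangle\simeq\langle Y\mathcal I\rangle(s(\zeta)-\mathrm i), \tag{18}$$

$$\operatorname{Tr}(YA_1Y'A_2)\simeq\tfrac14\langle Y\mathcal I\rangle\langle Y'\mathcal I\rangle\operatorname{Tr}A_1A_2. \tag{19}$$

Here each $A_j$ is $K^{-1}G(z_j)$ or $K^{-2}G(z_j)^2$, with $z_j$ in the same range as $z$.

Since $\langle\mathcal I\rangle=2$, (18) is exact for $Y=1$, and (19) is exact for $Y=Y'=1$. By linearity and cyclicity of the trace, it suffices to show that the left sides are $\simeq0$ for centred $Y$.

For (18), (15) gives $\langle Y(G(\mathrm i\eta)-M)\rangle\prec K^{-1/3}$. Also

$$\langle Y(G(z)-G(\mathrm i\eta))\rangle=\frac{z-\mathrm i\eta}K\sum_\alpha\frac{Y_{\alpha\alpha}}{(\mu_\alpha-z)(\mu_\alpha-\mathrm i\eta)}.$$

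Put $R=K^{1/12}$. For $|\mu_\alpha|\le R\eta$ we have $\eta/|\mu_\alpha-\mathrm i\eta|\le2R\chi_\alpha$. By Cauchy–Schwarz, these terms contribute at most $CR\theta_Y\|G(z)\|_F/K$. The remaining terms contribute at most $CR^{-1}\operatorname{Im}\langle G(\mathrm iR\eta)\rangle\prec R^{-1}$. Theorem A3 now gives (18).

For (19), we have $\|A_j\|_F\prec1$ and

$$\|(1-\Pi)A_j\|_F^2\le CK^{-2}\|G(\mathrm i\eta)\|_F^2\prec K^{-1/3}.$$

We may therefore replace $Y$ by $\Pi Y\Pi$. The trace is then at most $C\theta_Y\|A_1\|_F\|A_2\|_F$, which proves (19).

Write $G=G(z)$ and $G_l=G(\zeta_l/(2K))$. From $H_T-z=M^{-1}+T\mathcal S[M]+V_T+\mathrm i\eta-z$, we get

$$\langle G-M\rangle+T\langle M\mathcal S[M]G\rangle+(\mathrm i\eta-z)\langle MG\rangle+\langle MV_TG\rangle=0.$$

Multiply by $F$ and integrate by parts in the Gaussian entries of $V_T$. The derivative of $s(\zeta_l)$ in the entry $(i,j)$ is $-(G_l^2)_{ij}/K$. We obtain

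$$\mathbb E\Bigl[\bigl(\langle G-M\rangle-T\langle M\mathcal S[G-M]G\rangle-T\langle M\mathcal T[G]G\rangle+(\mathrm i\eta-z)\langle MG\rangle\bigr)F\Bigr]=\frac T{K^3}\sum_{l,a}\mathbb E\bigl[\operatorname{Tr}(MP_aG_l^2P_{a'}G)F_l\bigr].$$

By (17), we may replace $T$ by $1$ and drop the term containing $\mathrm i\eta-z$. Put $g=\langle M\mathcal I\rangle$ and $s=s(\zeta)$. By (18) and the identity $\mathcal I-M^2=-2\mathrm iM\mathcal I$,

$$\langle G-M\rangle-\langle M\mathcal S[G-M]G\rangle\simeq(s-\mathrm i)\bigl(\langle\mathcal I-M^2\rangle-g(s-\mathrm i)\bigr)=-g(s^2+1).$$

By (19),

$$\langle M\mathcal T[G]G\rangle\simeq\frac{g\operatorname{Tr}G^2}{4K^2}=gs'(\zeta),$$

$$K^{-3}\sum_a\operatorname{Tr}(MP_aG_l^2P_{a'}G)\simeq\frac{g\operatorname{Tr}G_l^2G}{4K^3}=2g\,\partial_{\zeta_l}\frac{s(\zeta)-s(\zeta_l)}{\zeta-\zeta_l}.$$

Thus $g$ times the left side of (9) tends to zero.

It remains to bound $g$ from below. We have $|1-q_a|=2|\langle P_aM\mathcal I\rangle|\le2\langle\mathcal I^2\rangle^{1/2}$. Hence (11) gives $|g|\ge\operatorname{Im}g=\langle\mathcal I^2\rangle\ge c'>0$. Theorem A1 completes the proof. ∎

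### A.4 Proof of Theorem 1

Write $W^{-2}=\nu(1+Y_0)$, where $\nu=\frac12(\Gamma_1^{-1}+\Gamma_2^{-1})$. The matrix $Y_0$ is a multiple of $P_1-P_2$ of norm below one, so it is centred. By (12),

$$H-E-x=W(H_T-\mu-\mu Y_0)W,\qquad\mu=\nu x,\qquad2K\nu\sim\pi\mathcal D. \tag{20}$$

*(i)* Put $b=K^{-1/6}$. As quadratic forms,

$$\pm Y_0\le(2\theta_{Y_0}+b)\Pi+(2/b)(1-\Pi).$$

Let $|\mu|\le L/K$. Outside the range of $\Pi$, the eigenvalues of $H_T$ exceed $\eta\gg L/(Kb)$ in modulus. By (20) and Sylvester's law of inertia, the number of levels of $H$ below $E+x$ lies between the numbers of $\mu_\alpha$ below $\mu\pm L(2\theta_{Y_0}+b)/K$. This holds for all such $\mu$ at once on the event $\theta_{Y_0}\le1$. Since $\theta_{Y_0}\to0$ in probability, (i) follows from Theorem A4.

*(ii)* For $\psi\in\Psi_L$, the vector $u=W\psi$ solves $H_Tu=\mu(1+Y_0)u$ with $|\mu|\le C/K$. Hence $\|(1-\Pi)u\|\le CK^{-1/3}\|u\|$. For real $Y$, Theorem A3 then gives

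$$u^\top Yu=\bigl(\tfrac12\langle Y\mathcal I\rangle+o(1)\bigr)\|u\|^2$$

in probability, uniformly on $\Psi_L$. Now $\psi^\top X\psi=\nu\,u^\top(1+Y_0)Xu$. Taking $X=1$ gives $\nu\|u\|^2\to1$. For general $X$, we conclude from $\frac12\langle(1+Y_0)X\mathcal I\rangle=\sum_iX_{ii}p_i+o(1)$.

*(iii)* Take $y=K^{-1+\varepsilon}$ with $\varepsilon<1/3$. Run (13) with $U=\Phi_T^{-1}(\mathrm iy-\mathrm i\eta)$, so that $G_T=G(\mathrm iy)$. Stop when $\delta(t)$ reaches $K^{\varepsilon/2}/(Ky_t)$. By (14), this happens before $T$ with probability $o(1)$.

Until then, $f_i=\operatorname{Im}(G_t)_{ii}$ has drift at most

$$\|\mathcal E\|f_i/y_t\le CK^{\varepsilon/2}f_i/(Ky_t^2),$$

and quadratic variation rate at most $Cf_i^2/(Ky_t^2)$. Since $\int_0^TK^{\varepsilon/2}(Ky_t^2)^{-1}dt\le C$, the Itô and Gronwall formulas give, for the stopped process,

$$\mathbb E\sum_if_i^q\le C_q\sum_i(\operatorname{Im}M^U_{ii})^q\le C_q'\operatorname{Tr}\mathcal I=2C_q'K.$$

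Finally, $u=G(\mathrm iy)\bigl(\mu(1+Y_0)-\mathrm iy\bigr)u$, so Ward's identity gives $u_i^2\le4yf_i(T)\|u\|^2$. Also $\psi_i^2\le2\nu u_i^2$ and $\nu\|u\|^2\to1$. By Markov's inequality, with probability tending to one,

$$\max_{\psi\in\Psi_L}\mathrm{IPR}_q(\psi)\le Cy^qK^{1+\varepsilon}=CK^{1-q+(q+1)\varepsilon}.$$

Since $\varepsilon$ is arbitrary, (iii) follows. ∎

## References

1. M. V. Berry and M. Tabor, *Proc. R. Soc. A* **356** (1977) 375.
2. O. Bohigas, M.-J. Giannoni and C. Schmit, *Phys. Rev. Lett.* **52** (1984) 1.
3. V. E. Kravtsov, I. M. Khaymovich, E. Cuevas and M. Amini, *New J. Phys.* **17** (2015) 122002.
4. P. von Soosten and S. Warzel, *Lett. Math. Phys.* **109** (2019) 905.
5. L. Benigni, *Ann. Inst. H. Poincaré Probab. Stat.* **56** (2020) 2822.
6. B. Landon, P. Sosoe and H.-T. Yau, *Adv. Math.* **346** (2019) 1137.
7. G. Cipolloni, L. Erdős and J. Henheik, On a Rosenzweig–Porter-type model, arXiv:2607.02446.
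8. A. K. Das and A. Ghosh, Chaos due to symmetry-breaking in deformed Poisson ensemble, arXiv:2211.09338.
9. V. Delapalme et al., The Wishart–Rosenzweig–Porter random matrix ensemble, arXiv:2510.15764.
10. E. Bogomolny, U. Gerland and C. Schmit, Singular statistics, arXiv:nlin/0012003.
11. P. Bourgade and J. Huang, Loop equations characterize random matrix statistics, arXiv:2607.07617.
12. A. Guionnet, J. Huang and X. Wang, Bulk universality for polynomials of Wigner matrices, arXiv:2612.10014.
13. G. Cipolloni, L. Erdős and D. Schröder, *Commun. Math. Phys.* **388** (2021) 1005.
14. F. Wegner, *Z. Phys. B* **44** (1981) 9.
15. N. Minami, *Commun. Math. Phys.* **177** (1996) 709.
16. G. M. Graf and A. Vaghi, *Lett. Math. Phys.* **79** (2007) 17.
17. M. Aizenman and S. Molchanov, *Commun. Math. Phys.* **157** (1993) 245.
18. M. L. Mehta, *Random Matrices*, 3rd ed., Elsevier, 2004.
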